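\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\BF}{\mathbb F}
\newcommand{\BH}{\mathbb H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CK}{\mathcal K}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sg}{\mathsf g}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfl}{\mathsf l}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\unip}{\mathrm{unip}}
\DeclareMathOperator{\vol}{vol}
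\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Homogeneous spaces over a finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the invariants of a deep level Deligne-Lusztig representation under an arbitrary algebraic subgroup, in large residue characteristic. For every character, of any depth and with no regularity assumption, the multiplicity is an explicit combination of $p$-adic volumes of symplectic quotients. For symmetric subgroups these quotients are finite, and one obtains the formula of Lusztig and Liu-Nie. The general formula also computes tensor product multiplicities and periods of regular supercuspidal representations.
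\end{abstract}

\maketitle

\section{Introduction}
Deep level Deligne-Lusztig representations, which go back to Lusztig \cite{Lu79}, \cite{Lu04}, are the counterparts over finite local rings of the virtual representations of \cite{DL76}. They are now known to give the types of regular supercuspidal representations, see \cite{Nie24}, \cite{LN25}, \cite{CO25} and \cite{IN26}. Distinction and branching problems for $p$-adic groups therefore lead to the problem of computing their invariants under a subgroup. Liu and Nie \cite{LN26} recently solved it for symmetric subgroups over $\BF_q[t]/(t^{r+1})$, extending the case $r=0$ due to Lusztig \cite{Lu90}.

\subsection{The main result}
We solve the problem for arbitrary subgroups when $p$ is large. Let $k$ be a finite extension of $\mathbb Q_p$ with ramification index $e$, integer ring $\CO$, uniformizer $\varpi$ and residue field $\BF_q$. Put $\CO_r=\CO/\varpi^{r+1}$. Let $G$ be a connected reductive group over $\CO$ and let $H\subseteq G$ be a smooth closed subgroup scheme. It need not be reductive or spherical. For a maximal torus $T$ over $\CO$ and a character $\phi$ of $T(\CO_r)$, let $\CR_{T_r}^{G_r}(\phi)$ be the deep level Deligne-Lusztig representation of $G(\CO_r)$ used in \cite{Nie24} and \cite{LN26}.

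Put $\Omega=G(\CO)/H(\CO)$, and let $H_y\subseteq G_k$ be the stabilizer of $y\in\Omega$. Embed $G_k/H_k$ in the projective space of a representation $E$. The weights of $E$ cut out finitely many subtori of $T$, which we call \emph{flats}. They include the groups $(T\cap H_y)^\circ$. Let $L$ be a flat such that $\phi$ is trivial on $L(\CO)$. We choose a linear form $\xi_L$ on $\ft/\fl$ which represents $\phi$ on the pro-$p$ part of $T(\CO)$ and is otherwise generic, see \S\ref{subsec:flat}. For $s\in T(\BF_q)\subseteq T(\CO)$ we set
\[
M_{s,L}=\{y\in\Omega;\ sL\subseteq H_y,\ \xi_L(\fh_y)=0\}\ \big/\ \big(T(\CO)/L(\CO)\big).
\]
This is a symplectic quotient of the cotangent bundle of the fixed locus of $sL$. It is a compact $p$-adic symplectic orbifold, and so it has a Liouville volume, see \S\ref{subsec:quotient}.

\begin{theorem}[cf. Theorem \ref{formula}]\label{intro-main}
There is a constant $c$, depending only on the root datum of $G$ and the character of $E$, such that the following holds if $p>ce$. For all $r$, $T$ and $\phi$,
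\[
\langle\CR_{T_r}^{G_r}(\phi),1\rangle_{H(\CO_r)}=\sum_{L}\ \sum_{s\in T(\BF_q)/L(\BF_q)}(-1)^{n(s,L)}\phi(s)\vol(M_{s,L}).
\]
Here $L$ ranges over the flats with $\phi|_{L(\CO)}=1$, and $n(s,L)$ is the number of Galois orbits of roots which are trivial on $sL$ and have even depth in the Howe filtration of $\phi$.
\end{theorem}

Theorem \ref{formula} is more general. It allows any parahoric subgroup, a twist by an additive character of $H$, and tamely ramified tori satisfying the conditions (T1) and (T2) below.

Suppose that the groups $T\cap H_y$ are connected and that $\phi$ is non-trivial on each non-trivial one. Then only one term survives, and with $\xi=\xi_{\{1\}}$ we get
\[
\pm\langle\CR_{T_r}^{G_r}(\phi),1\rangle_{H(\CO_r)}=\vol\big((G(\CO)\xi\cap\fh^\perp)/H(\CO)\big).
\]
This is an exact $p$-adic form of the principle that quantization commutes with reduction \cite{GS82}. In general, the terms with $s\neq1$ are orbifold corrections. The terms with $L\neq1$ appear when $\phi$ is singular with respect to $H$; compare \cite{MS99} for compact Lie groups. For symmetric $H$ every $M_{s,L}$ is finite, and the signs $(-1)^{n(s,L)}$ give the quadratic characters of \cite{Lu90} and \cite{LN26}.

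\smallskip

The closest earlier results for non-symmetric subgroups are in depth zero. Reeder \cite{Re07} studied restrictions of Deligne-Lusztig characters to reductive subgroups. Shi \cite{Shi26} expressed their periods on spherical varieties through shifted cotangent bundles. Hausel, Letellier and Rodriguez-Villegas \cite{HLV11} identified generic tensor product multiplicities of $\GL_n(\BF_q)$ with point counts of quiver varieties. In positive depth, Hakim and Murnaghan \cite{HM08} treated tame supercuspidal representations for symmetric subgroups. We return to tensor products and supercuspidal representations in \S\ref{sec:app}.

As in \cite{Lu90} and \cite{LN26}, the proof begins by writing the multiplicity in terms of sums of Green functions. For general $H$ we do not evaluate these sums one at a time. We show that their M\"obius transforms on the poset of flats are symplectic volumes. The use of a generic level and of M\"obius inversion is borrowed from \cite{CV04} and \cite{HLV11}. The passage to the Lie algebra rests on the orbit method \cite{Ho77} and on Springer's hypothesis, whose positive depth form is due to Chan-Oi \cite{CO25} and Ivanov-Nie-Yu \cite{INY25}. The key new point is Lemma \ref{transversal}: a level which is generic in depth zero is transversal to the moment map at every step of Yu's filtration. This is why the formula is exact for every $\phi$.

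\smallskip

The bound on $p$ does not depend on the depth, so it covers all the rings $\mathbb Z/p^{r+1}$ at once. It does depend on $e$, because we use the exponential map. The ring $\BF_q[t]/(t^{r+1})$ is $\CO_r$ for a field with $e=r+1$. Hence for this ring we need $p>c(r+1)$, and we do not recover the small primes allowed in \cite{LN26}.

\subsection{Structure of the paper}
In \S\ref{sec:pre} we define the flats and the quotients $M_{s,L}$. In \S\ref{sec:DL} we prove a character formula for deep level Deligne-Lusztig representations. In \S\ref{sec:formula} we state the multiplicity formula and deduce it from two evaluations of one integral on the Lie algebra. These are carried out in \S\ref{sec:descent} and \S\ref{sec:volume}. The applications are in \S\ref{sec:app}.

\section{The symplectic quotients}\label{sec:pre}

From now on $G$ is any connected reductive group over $k$. Let $\Gamma$ be the absolute Galois group of $k$ and normalize $\val(\varpi)=1$. Fix a character $\psi$ of $k$ which is trivial on $\varpi\CO$ but not on $\CO$. Representations have coefficients in $\mathbb C\cong\overline{\mathbb Q}_\ell$. We write ${}^gA=\Ad(g)A$, and $\psi\xi=\psi\circ\xi$ for a linear form $\xi$.

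\subsection{The exponential map}
Fix $N\geq\max(2,\dim G)$ such that $G$ embeds in $\GL_N$ over $k$. We assume
\[\tag{P1} p\geq(e+2)N.\]
Then $p\geq7$, $p$ does not divide the order of the Weyl group, and all tori of $G$ are tame. The exponential series is a bijection from the topologically nilpotent elements of $\fg$ to the topologically unipotent elements of $G(k)$. It matches the Moy-Prasad filtrations in positive depth, and it induces the exponential of the reductive quotient of each parahoric subgroup, see \cite[Appendix B]{DR09} and \cite[Appendix B]{Wa08}. It is compatible with every algebraic subgroup, and its Jacobian has absolute value one. We always use Haar measures on a group and on its Lie algebra which correspond under $\exp$.

\begin{lemma}\label{exp}
Let $\fQ\subseteq\fg$ be a bounded Lie $\CO$-subalgebra consisting of topologically nilpotent elements. Then $\exp\fQ$ is a pro-$p$ group, and for $v,w\in\fQ$ we have
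\begin{align*}
\log(e^ve^w)&\in v+w+\tfrac12[v,w]+[\fQ,[\fQ,\fQ]],\\
\Ad(e^v)&\in1+\ad v+\tfrac12(\ad v)^2+(\ad v)^3\,\CO[\ad v].
\end{align*}
\end{lemma}
\begin{proof}
In degree $m$, the $p$-part of the denominators of both series divides $p^j$ with $j=\lfloor(m-1)/(p-1)\rfloor$, see \cite[II, \S8]{Bou}. For $m\geq3$, (P1) gives $m-3\geq jeN$, and the difference tends to infinity. By Engel's theorem a product of $N$ operators from $\ad\fQ$ maps $\fQ$ into $\varpi\fQ$. By the Cayley-Hamilton theorem $(\ad v)^N\in\varpi\CO[\ad v]$. So the innermost $m-3$ brackets absorb the denominator.
\end{proof}

\subsection{Yu subgroups}\label{subsec:Yu}
Let $T\subseteq G$ be a maximal $k$-torus with root system $\Phi$ and splitting field $k'$. Let $x$ be a point of the building of $G$ over $k$ which lies in the apartment of $T$ over $k'$. The maximal compact subgroup of $T(k)$ is $T_b=T_{p'}\times T_{0+}$, where $T_{p'}$ is finite of order prime to $p$. We use the same notation for subtori. Elements of $\ft^*$ are extended by zero on the root spaces, and coroots are viewed in $\ft\otimes k'$. Let $\ft_0^*\subseteq\ft^*$ be the annihilator of $\ft_{0+}$ with respect to $\psi$.

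Let $\phi$ be a smooth character of $T_b$. Choose $\xi^+\in\ft^*$ with $\phi\circ\exp=\psi\xi^+$ on $\ft_{0+}$. It is unique modulo $\ft_0^*$. The depth of $\alpha\in\Phi$ in the Howe filtration is
\[r_\alpha=\max\big(0,-\val\xi^+(\alpha^\vee)\big).\]
We have $r_{\alpha+\beta}\leq\max(r_\alpha,r_\beta)$. Let $G^0\supseteq T$ be the twisted Levi subgroup whose roots are those with $r_\alpha=0$. After averaging over its Weyl group we may assume that $G^0$ fixes $\xi^+$. As in \cite{Kal19} we assume
\[\tag{T1}\text{the inertia group preserves a positive system of roots of $G^0$.}\]
This is automatic if $T$ is unramified.

For $t\in\mathbb R$ put
\[\fK^t=\Big(\ft(k')_t\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha(k')_{x,\,t+r_\alpha/2}\Big)^\Gamma .\]
Write $\fK=\fK^0$, $\fK^+=\fK^{0+}$ and $\fH=\fK\cap\fg_{x,0+}$. For $\xi\in\xi^++\ft_0^*$ one checks on root spaces that
\begin{equation}\label{bracket}
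[\fK^t,\fK^{t'}]\subseteq\fK^{t+t'},\qquad \val\xi([\fK^t,\fK^{t'}])\geq t+t',\qquad[\fH,\fH]\subseteq\fK^+.
\end{equation}
The subgroups of Yu \cite{Yu01} attached to a Howe factorization of $\phi$ are
\[\CK^+=\exp\fK^+,\qquad\CH=\exp\fH,\qquad\CK=T_b\,G^0_{x,0}\,\CH.\]
Let $\sG$ be the reductive quotient of $G^0_{x,0}$. By (T1), $T$ gives a maximal torus $\sT\subseteq\sG$. Their Lie algebras are $\sg=\fK/\fH$ and $\sft=\ft_0/\ft_{0+}$, and $\CK/\CH=T_{p'}\sG(\BF_q)$. A bar denotes reduction modulo $\fH$ or $\CH$. The exponential maps $\fK_\nil=\{A\in\fK;\ \bar A\text{ nilpotent}\}$ onto the set $\CK_\unip$ of topologically unipotent elements of $\CK$.

The space $\fK/\fK^+$ is the sum of $\sft$ and of one piece for each $\Gamma$-orbit of roots. The piece of $\alpha$ is either zero or a line over the residue field $\BF_\alpha$ of the field of definition of $\alpha$. Let $n(G)$ be the number of non-zero pieces. In the setting of Theorem \ref{intro-main} these are the pieces with $r_\alpha$ even. Write $(-1)^{n(G)}=\sigma\sigma^0$, where $\sigma$ counts the pieces with $r_\alpha>0$ and $\sigma^0$ those with $r_\alpha=0$. The latter correspond to the Frobenius orbits of roots of $\sG$. Their number has the parity of the number of positive roots made negative by Frobenius, so $\sigma^0=(-1)^{\mathrm{rk}_{\BF_q}\sG-\mathrm{rk}_{\BF_q}\sT}$.

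The space $V=\fH/\fK^+$ is symplectic over $\BF_q$ for $\langle v,w\rangle=\xi^+([v,w])\bmod\varpi$. It is the orthogonal sum of subspaces $V_\Sigma$ indexed by the orbits $\Sigma=\pm\Gamma\alpha$. A non-zero $V_\Sigma$ is of one of two types.
\begin{itemize}
\item If $-\alpha\notin\Gamma\alpha$, it is the sum of two pieces, which are dual Lagrangians. We put $S_\Sigma=\BF_\alpha^\times$.
\item If $-\alpha\in\Gamma\alpha$, it is a single piece, and $\langle\,,\rangle$ is the trace of a skew-hermitian form on the $\BF_\alpha$-line $V_\Sigma$. We let $S_\Sigma\subseteq\BF_\alpha^\times$ be its unitary group.
\end{itemize}
In both cases $T_{p'}$ acts on $V_\Sigma$ through the homomorphism $T_{p'}\to S_\Sigma$ given by $\alpha$.

For a closed $k$-subgroup $D\subseteq T$ put $G_D=Z_G(D)^\circ$. All these constructions apply to $G_D$ with the same $T$, $x$, $\phi$ and $\xi^+$. We mark the resulting objects with a subscript $D$, or with $s$ if $D=\langle s\rangle$. Thus $\fK_D=\fK\cap\fg_D$, and $\CH_D$ is the centralizer of $D$ in $\CH$.

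\subsection{Flats}\label{subsec:flat}
Let $H\subseteq G$ be any closed $k$-subgroup. By Chevalley's theorem $H$ is the stabilizer of a line in a representation $E$ over $k$. We take $E$ faithful and with a trivial summand. Let $\Xi\subseteq X^*(T)$ be the set of differences of weights of $E$. It contains the weights and the roots. A \emph{flat} is a $k$-subtorus of the form $(\bigcap_{\lambda\in\Xi'}\ker\lambda)^\circ$ with $\Xi'\subseteq\Xi$. The trivial torus is a flat. We write $L\vee L'$ for the smallest flat containing $L$ and $L'$. We assume
\begin{gather*}
\tag{P2} X^*(T)/\mathbb Z\Xi'\text{ has no $p$-torsion for every }\Xi'\subseteq\Xi;\\
\tag{P3} q>|\Phi|+\text{the number of flats}.
\end{gather*}
The conditions (P1)--(P3) hold if $p>ce$ with $c$ as in Theorem \ref{intro-main}.

For $t\in\mathbb R$ and $a\in\ft_t/\ft_{t+}$, let $L(a)$ be the flat defined by $\{\lambda\in\Xi;\ \lambda(a)=0\}$. By (P2), $a$ has a lift $\tilde a\in\ft_t$ in the Lie algebra of $L(a)$, which we fix. Hence $\lambda\in\Xi$ is trivial on $L(a)$ if and only if $\lambda(a)=0$, and for any flat $L$ we have
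\begin{equation}\label{La}
L(a)\subseteq L\iff a\in\fl_t/\fl_{t+}.
\end{equation}
The maximal unramified subtorus of $T$ is a flat. Indeed, it is defined by the characters $\lambda-\tau\lambda$, with $\lambda$ a weight and $\tau$ in the inertia group. It contains $L(a)$ for every $a\in\sft$.

Let $\CF$ be the poset of unramified flats $L$ with $\phi|_{L_{0+}}=1$. A flat contained in a member of $\CF$ lies in $\CF$. For $L\in\CF$ put $\sfl=\fl_0/\fl_{0+}$. A \emph{generic level} for $L$ is an element $\xi\in\xi^++\ft_0^*$ such that
\begin{itemize}
\item[(a)] $\xi(\fl)=0$;
\item[(b)] $\psi\xi$ is non-trivial on $\fl'_0$ for every $L'\in\CF$ with $L'\supsetneq L$;
\item[(c)] $\val\xi(\alpha^\vee)=-r_\alpha$ for every root $\alpha$ of $G_L$.
\end{itemize}

\begin{lemma}
Every $L\in\CF$ has a generic level.
\end{lemma}
\begin{proof}
As $\phi|_{L_{0+}}=1$, there are elements of $\xi^++\ft_0^*$ satisfying (a). Modulo $\ft^*_{0+}$ they form an affine space under $(\sft/\sfl)^*$. Each condition in (b) fails on at most a proper affine subspace. Condition (c) is automatic if $r_\alpha>0$. Suppose $r_\alpha=0$ and let $\beta$ be the sum of the inertia orbit of $\alpha$. Then $\beta\neq0$ by (T1), so $0<\langle\beta,\alpha^\vee\rangle\leq2N<p$. Since $\beta$ defines an element of $(\sft/\sfl)^*\otimes\overline\BF_q$, condition (c) for $\alpha$ also fails on at most a proper affine subspace. By (P3) these subspaces do not cover the affine space.
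\end{proof}

We fix a generic level $\xi_L$ for each $L\in\CF$.

\subsection{The quotients $M_{s,L}$}\label{subsec:quotient}
Let $\nu:H\to\mathbb G_a$ be a homomorphism over $k$, possibly zero. For $y\in G(k)/H(k)$ let $H_y$ be the stabilizer of $y$, and let $\nu_y:H_y\to\mathbb G_a$ be the conjugate of $\nu$. Viewing $y$ as a line in $E$, we see that $(T\cap H_y)^\circ$ is a flat. Our last assumption, again automatic if $T$ is unramified, is
\[\tag{T2}\text{if $L=(T\cap H_y)^\circ$ and $\phi|_{L_{0+}}=1$, then $L$ is unramified.}\]
Together with (b) it gives, for $L\in\CF$ and $L'=(T\cap H_y)^\circ$,
\begin{equation}\label{generic}
L\subseteq L'\ \text{ and }\ \psi\xi_L(\fl'_0)=1\quad\Longrightarrow\quad L'=L.
\end{equation}

Fix a compact $\CK$-stable subset $\Omega\subseteq G(k)/H(k)$. For $s\in T_{p'}$ and a flat $L$ put
\[D=\langle s\rangle L,\qquad n(s,L)=n(G_D),\qquad\Omega^D=\{y\in\Omega;\ D\subseteq H_y\}.\]
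The fixed locus of $D$ is smooth with tangent space $\fg_D/(\fg_D\cap\fh_y)$ at $y$. So $\Omega^D$ is a finite union of $\CK_D$-orbits, each open in a homogeneous space of $G_D$. For $L\in\CF$ and $\xi=\xi_L$ define
\[Z_{s,L}=\{y\in\Omega^D;\ \xi|_{\fh_y}=d\nu_y\},\qquad M_{s,L}=Z_{s,L}/(T_b/L_b).\]
Both $\xi$ and $d\nu_y$ are $D$-invariant, so it suffices to impose the equation on $\fh_y\cap\fg_D$. To describe $M_{s,L}$ we may therefore replace $(G,\Omega)$ with $(G_D,\Omega^D)$. Then $L$ is central and lies in every $H_y$. By (c), the form $\omega(A,B)=\xi([A,B])$ on $\fg$ has radical $\ft$.

Let $y\in Z_{s,L}$. As $\nu_y$ is trivial on tori, \eqref{generic} gives
\begin{equation}\label{stabilizer}
(T\cap H_y)^\circ=L.
\end{equation}
So $\fh_y/\fl$ embeds in $\fg/\ft$. Its image is isotropic because $d\nu_y$ kills brackets. The map $A\mapsto\omega(A,\cdot)$ sends $\fg$ onto $(\fh_y/\fl)^*$; let $\fh_y^\omega$ be its kernel. It follows that $Z_{s,L}$ is a compact $k$-manifold with tangent space $\fh_y^\omega/\fh_y$, and we have an exact sequence
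\[0\to\ft/\fl\to\fh_y^\omega/\fh_y\to\fh_y^\omega/(\fh_y+\ft)\to0.\]
The last term is symplectic, and we give it the self-dual measure for $\psi\circ\omega$. We give $\ft/\fl$ the measure for which $T_b/L_b$ has volume one. This defines a measure on $Z_{s,L}$, and $\vol(M_{s,L})$ is its total mass. For example, an isolated point $y$ of $M_{s,L}$ has volume $[T_b\cap H_y:L_b]^{-1}$.

\section{Deep level Deligne-Lusztig representations}\label{sec:DL}

The formulas of this section are close to those in \cite{AS09}, \cite{DS18}, \cite{CO25} and \cite{INY25}. We include proofs because we need them on $\CK$ itself and with exact signs.

\subsection{Weil-Heisenberg representations}
By Lemma \ref{exp} and \eqref{bracket}, the map $e^v\mapsto(v\bmod\fK^+,\psi\xi^+(v))$ is a $T_b$-equivariant homomorphism from $\CH$ to the Heisenberg group $V\times\mathbb C^\times$. So $\CH$ has a unique irreducible representation $\eta$ lying over the character $\hat\phi=\psi\xi^+\circ\log$ of $\CK^+$, and $\dim\eta=|V|^{1/2}$. The character $\hat\phi$ is the one used by Yu, since both extend $\phi|_{T_{0+}}$ and are trivial on the exponentials of the root pieces of $\fK^+$. By \cite[\S4, \S11]{Yu01}, $\eta$ extends to $\CK$. Let $\kappa$ be any extension.

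Consider the $\CK$-invariant function on $\fK$ given by
\begin{equation}\label{f}
\begin{aligned}
f(A)&=|V|^{-1/2}\sum_{h\in\CK^+\backslash\CH}\psi\xi^+({}^hA)\\
&=|V|^{-1/2}\sum_{v\in V}\psi\xi^+\big(A+[v,A]+\tfrac12[v,[v,A]]\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{Kirillov}
Let $\beta$ be a $\CK$-invariant function on $\CK_\unip$. Suppose that its restriction to a Sylow pro-$p$ subgroup $P$ is the character of an extension of $\eta$. Then $\beta=f\circ\log$.
\end{lemma}
\begin{proof}
We have $P=\exp\fP$, where $\fP/\fH$ is the nilradical of a Borel subalgebra of $\sg$. By Engel's theorem $\fP\cap\fg^0$ preserves a Lagrangian $W\subseteq V$. Let $\tilde W\subseteq\fH$ be its inverse image and put $\fQ=(\fP\cap\fg^0)+\tilde W$. This is a Lie algebra, and $\psi\xi^+$ is trivial on $[\fQ,\fQ]$. So $\psi\xi^+\circ\log$ is a character of $\exp\fQ$. Its induction to $P=(\exp\fQ)\CH$ extends $\eta$.

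For $B\in\fP$ and $w\in\tilde W$ we have $[w,B]\in\tilde W$, and hence
\[\psi\xi^+(\Ad(e^w)B)=\psi\xi^+(B)\,\psi\xi^+([w,B]).\]
The average over $w\in W$ is $\psi\xi^+(B)$ if $B\in\fQ$, and zero otherwise. So the induced character is $f\circ\log$. It follows that $\beta|_P=\delta\cdot(f\circ\log)$ for a linear character $\delta$ of $P/\CH$.

As $\eta$ is irreducible, $\beta$ does not vanish identically on any coset of $\CH$ in $P$. Hence $\delta$ takes equal values on elements which are conjugate in $\sG(\BF_q)$. By the Jacobson-Morozov theorem, each unipotent $u\in\sG(\BF_q)$ is conjugate to $u^4$. Thus $\delta^3=1$, and $\delta=1$ as $p>3$.
\end{proof}

\begin{lemma}\label{Weil}
There is a character $\chi$ of $T_{p'}$ such that for $s\in T_{p'}$ and $u\in\CK_{s,\unip}$ we have
\[\tr(su;\kappa)=\sigma\sigma_s\,\chi(s)\,f_s(\log u).\]
\end{lemma}
\begin{proof}
On $T_{p'}$, the representation $\kappa$ is the Weil representation of $V$ twisted by a character. Let $\varepsilon_\Sigma$ be the character of order two of $S_\Sigma$. By \cite[\S4]{Ge77}, the Weil character of $V_\Sigma$ at $1\neq z\in S_\Sigma$ is $\varepsilon_\Sigma(z)$ for the first type and $-\varepsilon_\Sigma(z)$ for the second. This proves the formula for $u=1$, with $\chi$ the product of the twisting character and $\varepsilon=\prod_\Sigma\varepsilon_\Sigma$.

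Put $\beta(u)=\sigma\sigma_s\chi(s)^{-1}\tr(su;\kappa)$, and let $P_s$ be a Sylow pro-$p$ subgroup of $\CK_s$. Then $s$ acts on the pro-$p$ group $P_s\CH$ with fixed points $P_s$, and $\kappa$ is irreducible on $P_s\CH$. By Glauberman's theorem \cite[Theorem 13.6]{Is76}, $\beta|_{P_s}$ is an irreducible character multiplied by a root of unity. As $\beta(1)=|V_s|^{1/2}$, the root of unity is $1$. The character lies over $\hat\phi|_{\CK_s^+}$, so it extends $\eta_s$. Now apply Lemma \ref{Kirillov} to $G_s$.
\end{proof}

\subsection{The character formula}
Let $Q_\sT^\sG$ be the Green function of \cite{DL76}, extended by zero outside the unipotent elements. For a character $\theta$ of $T_{p'}$, the Deligne-Lusztig representation $R(\theta)$ of $\CK/\CH$ has character
\begin{equation}\label{DL}
\tr(g;R(\theta))=\sum_{s\in T_{p'}}\theta(s)\sum_{h\in\sG(\BF_q)/\sG_s(\BF_q)}Q_\sT^{\sG_s}(s^{-1}h^{-1}gh).
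\end{equation}
For unramified $T$ this is \cite[Theorem 4.2]{DL76}. In general $R(\theta)$ is the extension defined in \cite[\S3.4]{Kal19}, where $T_{p'}$ acts on the Deligne-Lusztig variety by conjugation. The formula then follows from the same theorem applied to $\sG\rtimes\sT_{\rm ad}$. We define
\[\rho_\phi=\sigma\cdot\kappa\otimes R(\chi^{-1}\phi|_{T_{p'}}),\qquad Q(A)=\sigma f(A)\,Q_\sT^\sG(\exp\bar A)\quad(A\in\fK_\nil),\]
and we extend $Q$ by zero to $\fg$.

\begin{proposition}\label{Green}
For $g\in\CK$ we have
\[\tr(g;\rho_\phi)=\sum_{s\in T_{p'}}\phi(s)\sum_{h}Q_s\big(\log(s^{-1}h^{-1}gh)\big),\]
where $h$ ranges over the cosets in $\CK/\CK_s$ with $h^{-1}gh\in s\CK_{s,\unip}$. In particular $\rho_\phi$ does not depend on $\kappa$.
\end{proposition}
\begin{proof}
The inner sum in \eqref{DL} runs over $\CK/\CK_s\CH$. Suppose that $\bar g$ is the product of $s$ and a unipotent element of $\sG_s(\BF_q)$. By the Schur-Zassenhaus theorem, the prime-to-$p$ part of $g$ is $hsh^{-1}$ for some $h\in\CH$, unique modulo $\CH_s$. The pro-$p$ part of $h^{-1}gh$ commutes with $s$, so its logarithm lies in $\fK_{s,\nil}$. Thus there is exactly one $h\in\CK_s\CH/\CK_s$ with $h^{-1}gh\in s\CK_{s,\unip}$. The statement now follows from Lemma \ref{Weil}.
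\end{proof}

\subsection{A comparison result}
Let $T$ be unramified and let $\phi$ have depth at most $r$. As in \cite[\S3]{LN26}, we define $\CR_{T_r}^{G_r}(\phi)$ using a Borel subgroup $TU$ for which the Levi subgroups of the Howe filtration are standard.

\begin{proposition}\label{compare}
We have $\CR_{T_r}^{G_r}(\phi)=\Ind_\CK^{G_{x,0}}\rho_\phi$.
\end{proposition}
\begin{proof}
Let $F$ be the Frobenius map. By \cite[\S3.3]{Nie24} the left hand side is induced from $H_c^*(X)[\phi]$, where
\[X=\{g\in\BH\rtimes\sG;\ g^{-1}F(g)\in F(\BH_U\,\mathsf U)\}.\]
Here $\BH\rtimes\sG$ is the quotient $K_{\phi,r}/E_{\phi,r}$ of loc.\ cit. The group $\BH$ is a central extension of $V\otimes\overline\BF_q$ in which only opposite root subgroups fail to commute. The groups $\BH_U\subseteq\BH$ and $\mathsf U\subseteq\sG$ correspond to $U$. As $G^0$ is standard, $\sG$ normalizes $\BH_U$. So $X=(X\cap\BH)\times(X\cap\sG)$, and
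\[H_c^*(X)[\phi]=\kappa'\otimes R(\phi|_{T_{p'}}),\qquad\kappa'=H_c^*(X\cap\BH)[\phi|_{T_{0+}}],\]
where $\sG(\BF_q)$ acts on $X\cap\BH$ by conjugation. By \cite[Propositions 1.3, 1.4 and Remark 1.8]{Nie24}, $\pm\kappa'$ is an extension of $\eta$.

We determine the sign. By the K\"unneth formula $\dim\kappa'=\prod_\Sigma d_\Sigma$, where $d_\Sigma=\pm|V_\Sigma|^{1/2}$ is the virtual dimension defined in the same way from $V_\Sigma$. The group $S_\Sigma$ acts on the corresponding variety, and a non-trivial element fixes only central points. By the fixed point formula \cite[Theorem 3.2]{DL76} such an element has trace $1$. Hence $d_\Sigma\equiv1\bmod|S_\Sigma|$. So $d_\Sigma$ is positive for the first type and negative for the second, and $\dim\kappa'=\sigma|V|^{1/2}$.

We may thus take $\kappa=\sigma\kappa'$. The fixed point formula also gives $\tr(s;\kappa')=\dim\kappa'_s=\sigma_s|V_s|^{1/2}$. Hence $\chi=1$ and $H_c^*(X)[\phi]=\rho_\phi$.
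\end{proof}

\section{The multiplicity formula}\label{sec:formula}

We keep the assumptions (P1)--(P3), (T1) and (T2), and put
\[m(\Omega)=\sum_{y\in\CK\backslash\Omega}\langle\rho_\phi,\psi\circ\nu_y\rangle_{\CK\cap H_y}.\]
Let $K\supseteq\CK$ be a compact subgroup and $\Omega=K/(K\cap H)$. Then Mackey's formula gives $m(\Omega)=\langle\Ind_\CK^K\rho_\phi,\psi\circ\nu\rangle_{K\cap H}$. In the setting of Theorem \ref{intro-main} the map $H(\CO)\to H(\CO_r)$ is onto. So that theorem follows from Proposition \ref{compare} and the next result.

\begin{theorem}\label{formula}
We have
\[m(\Omega)=\sum_{L\in\CF,\ \phi|_{L_b}=1}\ \ \sum_{s\in T_{p'}/L_{p'}}(-1)^{n(s,L)}\phi(s)\vol(M_{s,L}).\]
Each volume is independent of the choice of the generic level $\xi_L$.
\end{theorem}

For a locally constant $\CK$-invariant function $\varphi$ on $\fK$ define
\[J_\Omega(\varphi)=\sum_{y\in\CK\backslash\Omega}\frac1{\vol(\CK\cap H_y)}\int_{\fK\cap\fh_y}\varphi(A)\,\psi(-d\nu_y(A))\,dA.\]
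For $D=\langle s\rangle L$ we define $J_{\Omega^D}$ in the same way, using $G_D$ and the stabilizers $G_D\cap H_y$. Put
\[u(s,L)=J_{\Omega^D}(Q_D).\]
Translation by $B\in\fl_{0+}$ multiplies the integrand of $u(s,L)$ by $\phi(e^B)$. Hence
\begin{equation}\label{vanish}
u(s,L)=0\quad\text{unless}\quad\phi|_{L_{0+}}=1.
\end{equation}

\begin{lemma}\label{group}
We have $m(\Omega)=\sum_{s\in T_{p'}}\phi(s)\,u(s,1)$.
\end{lemma}
\begin{proof}
Put $C_y=\CK\cap H_y$. We insert Proposition \ref{Green} into the average over $C_y$ and fix $s$. A coset $h\CK_s$ contributes only if $hsh^{-1}$ is the prime-to-$p$ part of an element of $C_y$. Then $z=h^{-1}y$ is fixed by $s$. The $C_y$-orbits of cosets with $h^{-1}y\in\Omega^s$ correspond bijectively to the $\CK_s$-orbits in $\CK y\cap\Omega^s$.

Put $C'_z=\CK_s\cap H_z$. Let $\varphi$ be the function supported on $sC'_{z,\unip}$ with $\varphi(se^A)=Q_s(A)\psi(-d\nu_z(A))$. As $\nu_z(s)=0$, the orbit of $z$ contributes $\phi(s)$ times
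\[\frac1{\vol(C_z)}\int_{C_z}\sum_{h\in C_z/C'_z}\varphi(h^{-1}gh)\,dg.\]
The conjugation map $C_z\times^{C'_z}sC'_{z,\unip}\to C_z$ has Jacobian
\[|\det(1-\Ad(se^A);\ \fh_z/(\fh_z\cap\fg_s))|=1,\]
because the eigenvalues of $\Ad(se^A)$ on this space reduce to non-trivial roots of unity. So the contribution is $\phi(s)\vol(C'_z)^{-1}\int_{C'_z}\varphi$. This is $\phi(s)$ times the term of $z$ in $u(s,1)$.
\end{proof}

Let $\xi\in\xi^++\ft_0^*$ satisfy (c) for all roots of $G$. By \eqref{bracket}, the character $\psi\xi$ of $\fK$ is fixed by $T_b\CK^+$. Put $\Delta=|\fK/(\ft_0+\fK^+)|$ and
\[\Theta_\xi(A)=(-1)^{n(G)}\Delta^{-1/2}\sum_{g\in T_b\CK^+\backslash\CK}\psi\xi({}^gA)\qquad(A\in\fK).\]
For $L\in\CF$ and $D=\langle s\rangle L$ we form this function for $(G_D,\xi_L)$, and let $J(s,L)$ be its image under $J_{\Omega^D}$. The following two evaluations are proved in \S\ref{sec:descent} and \S\ref{sec:volume}.

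\begin{proposition}\label{first}
We have $J(s,L)=\sum_{a\in\sft}\psi\xi_L(\tilde a)\,u(s,L\vee L(a))$.
\end{proposition}

\begin{proposition}\label{second}
We have $J(s,L)=(-1)^{n(s,L)}\,|\sfl|\,|L_{p'}|^{-1}\vol(M_{s,L})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{formula}]
The flats $L\vee L(a)$ in Proposition \ref{first} are unramified. By \eqref{vanish} only those in $\CF$ contribute. For $L\subseteq L'$ in $\CF$, let $b(L,L')$ be the sum of $\psi\xi_L(\tilde a)$ over all $a\in\sft$ with $L\vee L(a)=L'$. The function $\psi\xi_L$ induces a character of $\sfl'$, which by (a) and (b) is trivial exactly when $L'=L$. So \eqref{La} gives
\[\sum_{L\subseteq L''\subseteq L'}b(L,L'')=\sum_{a\in\sfl'}\psi\xi_L(\tilde a)=|\sfl|\,\delta_{L,L'}.\]
Therefore $b(L,L')=|\sfl|\,\mu(L,L')$, where $\mu$ is the M\"obius function of $\CF$. Combining the two propositions we get
\[(-1)^{n(s,L)}|L_{p'}|^{-1}\vol(M_{s,L})=\sum_{L\subseteq L'\in\CF}\mu(L,L')\,u(s,L').\]
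The right hand side does not involve $\xi_L$, and its sum over $L\in\CF$ is $u(s,1)$. By Lemma \ref{group},
\[m(\Omega)=\sum_{L\in\CF}|L_{p'}|^{-1}\sum_{s\in T_{p'}}(-1)^{n(s,L)}\phi(s)\vol(M_{s,L}).\]
Finally, $n(s,L)$ and $M_{s,L}$ depend only on the coset $sL_{p'}$. So the inner sum vanishes unless $\phi$ is trivial on $L_{p'}$, and the formula follows.
\end{proof}

\section{Descent to the flats}\label{sec:descent}

In this section we prove Proposition \ref{first}. Case (ii) of the next lemma is needed here, and case (i) in \S\ref{sec:volume}.

\begin{lemma}\label{conjugation}
Let $c\in\mathbb R$, $a\in\ft_c/\ft_{c+}$ and $L'=L(a)$. Suppose that either
\begin{itemize}
\item[(i)] $\fN=\fK^+$ and $\fS=\tilde a+\fK^{c+}$, or
\item[(ii)] $c=0$, $\fN=\fH$ and $\fS=\tilde a+\fK_{L',\nil}+\fH$.
\end{itemize}
Then every element of $\fS$ is conjugate under $\exp\fN$ to an element of $\fS\cap\fg_{L'}$. Moreover, let $A\in\fS\cap\fg_{L'}$. If $A\in\fh_y$, then $L'\subseteq H_y$. If $g\in G(k)$ and ${}^gA\in\fS\cap\fg_{L'}$, then $g$ centralizes $L'$.
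\end{lemma}
\begin{proof}
Write $\fg=\fg_{L'}\oplus\fm$, where $\fm$ is the sum of the non-trivial weight spaces of $L'$. For $t>0$ put $\fN^t=\fK^t$ and $\fR^t=\fK^{t+c}$ in case (i), and $\fN^t=\fR^t=\fK\cap\fg_{x,t}$ in case (ii). An element of $\fS$ has the form $A+w$, with $A\in\fS\cap\fg_{L'}$ and $w\in\fm\cap\fR^t$ for some $t>0$.

The roots in $\fm$ satisfy $\val\alpha(\tilde a)=c$. So $\ad\tilde a$ maps $\fm\cap\fN^t$ bijectively onto $\fm\cap\fR^t$. The same holds for $\ad A$, because $(\ad\tilde a)^{-1}\ad(A-\tilde a)$ is a topologically nilpotent endomorphism of $\fm\cap\fN^t$. Choose $v\in\fm\cap\fN^t$ with $[A,v]=w$. Then $\Ad(e^v)(A+w)\in A+\fR^{t+}$ by Lemma \ref{exp}. The jumps of the filtration are discrete, so iterating proves the first statement.

Now let $A\in\fS\cap\fg_{L'}$. It preserves the weight spaces of $L'$ in $E\otimes\bar k$. On the weight space of $\lambda$, its eigenvalues are congruent to $\lambda(\tilde a)$ modulo elements of valuation $>c$. By the definition of $L(a)$, distinct weights of $L'$ give distinct classes. So each weight space is the sum of the generalized eigenspaces of $A$ in one class. Hence an eigenline of $A$ lies in a weight space, and an element $g$ as in the statement preserves every weight space. As $E$ is faithful, both assertions follow.
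\end{proof}

\begin{lemma}\label{Gauss}
For $a\in\sft$, $L'=L(a)$ and $B\in\fK_{L',\nil}$ we have
\[\sigma f(\tilde a+B)=\psi\xi^+(\tilde a)\,\sigma_{L'}f_{L'}(B).\]
\end{lemma}
\begin{proof}
Put $A=\tilde a+B$. Write $V=V_{L'}\oplus V'$, where $V'$ comes from $\fm$. As $\xi^+(\fm)=0$, the sum \eqref{f} factors:
\[f(A)=\psi\xi^+(\tilde a)\,f_{L'}(B)\cdot|V'|^{-1/2}\sum_{v\in V'}\psi\big(-\tfrac12\langle v,[A,v]\rangle\big).\]
The Gauss sum of a non-degenerate quadratic form on $V'$ depends only on its discriminant. The operator $\ad B$ is nilpotent on $V'$ and commutes with the invertible operator $\ad\tilde a$. So the discriminant does not depend on $B$, and we may take $B=0$ in the Gauss sum. It is then a product over the spaces $V_\Sigma\subseteq V'$. For the first type the form is hyperbolic and the normalized sum is $1$. For the second type it is the trace of a hermitian form of rank one and the normalized sum is $-1$. The product is $\sigma\sigma_{L'}$.
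\end{proof}

\begin{lemma}\label{Lie-Green}
Let $\xi\in\xi^++\ft_0^*$ satisfy (c) for all roots of $G$. For $A\in\fK$ we have
\[\Theta_\xi(A)=\sum_{a\in\sft}\psi\xi(\tilde a)\sum_{h\in\CK/\CK_{L(a)}}Q_{L(a)}({}^{h^{-1}}A-\tilde a).\]
\end{lemma}
\begin{proof}
Let $\bar\xi\in\sft^*$ be the reduction of $\xi-\xi^+$. It is regular in $\sg^*$ by (c). Summing first over $\CH$ we find
\[\Theta_\xi(A)=\sigma f(A)\cdot\sigma^0|\sg/\sft|^{-1/2}\sum_{g\in\sT(\BF_q)\backslash\sG(\BF_q)}\psi\bar\xi({}^g\bar A).\]
By the theorem of Springer and Kazhdan (\cite{Sp76}, \cite{Kaz77}, see also \cite[\S7.3]{Let05}), the factor following $\sigma f(A)$ equals
\[\sum_{a\in\sft}\psi\bar\xi(a)\sum_hQ_\sT^{\sG_{L(a)}}\big(\exp({}^{h^{-1}}\bar A-a)\big).\]
Here $\sG_{L(a)}$ is the centralizer of $a$, and $h$ ranges over the cosets in $\sG(\BF_q)/\sG_{L(a)}(\BF_q)$ such that ${}^{h^{-1}}\bar A$ has semisimple part $a$. By Lemma \ref{conjugation}(ii), each such coset has a unique lift $h\in\CK/\CK_{L(a)}$ with ${}^{h^{-1}}A\in\tilde a+\fK_{L(a),\nil}$. Now apply Lemma \ref{Gauss}.
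\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Let $D=\langle s\rangle L$. The roots lie in $\Xi$ and the groups $(T\cap H_y)^\circ$ are flats. So $DL(a)$ and $\langle s\rangle(L\vee L(a))$ have the same connected centralizer and the same fixed points in $\Omega$. After replacing $(G,\Omega)$ with $(G_D,\Omega^D)$, it remains to show that for $\xi=\xi_L$
\[J_\Omega(\Theta_\xi)=\sum_{a\in\sft}\psi\xi(\tilde a)\,u(1,L(a)).\]

Insert Lemma \ref{Lie-Green} into the integral over $\fK\cap\fh_y$. Fix $a$ and put $L'=L(a)$. By Lemma \ref{conjugation}, a coset $h\CK_{L'}$ contributes only if $z=h^{-1}y$ lies in $\Omega^{L'}$. We group the terms according to the $\CK_{L'}$-orbit of $z$, as in the proof of Lemma \ref{group}. The Jacobian of the conjugation map at $A\in(\tilde a+\fK_{L',\nil})\cap\fh_z$ is now $|\det(\ad A;\ \fh_z\cap\fm)|=1$. So the orbit of $z$ contributes
\[\frac{\psi\xi(\tilde a)}{\vol(\CK_{L'}\cap H_z)}\int_{\fK_{L'}\cap\fh_z}Q_{L'}(A-\tilde a)\,\psi(-d\nu_z(A))\,dA.\]
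We have $\tilde a\in\fl'\subseteq\fh_z$ and $d\nu_z(\tilde a)=0$. Translating by $\tilde a$, we obtain $\psi\xi(\tilde a)$ times the term of $z$ in $u(1,L')$.
\end{proof}

\section{The volume of $M_{s,L}$}\label{sec:volume}

In this section we prove Proposition \ref{second}. We again replace $(G,\Omega)$ with $(G_D,\Omega^D)$, and write $\xi=\xi_L$ and $Z=Z_{s,L}$.

\subsection{Approximate solutions}
Consider the $T_b\CK^+$-stable set
\[\tilde Z=\{y\in\Omega;\ \psi\circ(\xi-d\nu_y)\text{ is trivial on }\fK\cap\fh_y\}\supseteq Z.\]
The integral of $\psi(\xi({}^gA)-d\nu_y(A))$ over $\fK\cap\fh_y$ is $\vol(\fK\cap\fh_y)$ if $gy\in\tilde Z$, and zero otherwise. As $g$ ranges over $\CK^+\backslash\CK$, each $\CK^+$-orbit in $\CK y$ is obtained $[\CK\cap H_y:\CK^+\cap H_y]$ times. Moreover $\vol(\CK^+\cap H_y)=\vol(\fK^+\cap\fh_y)$. Hence
\begin{equation}\label{count}
J(s,L)=(-1)^{n(s,L)}\Delta^{-1/2}|T_{p'}|^{-1}\sum_{y\in\CK^+\backslash\tilde Z}[\fK\cap\fh_y:\fK^+\cap\fh_y].
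\end{equation}

\begin{lemma}\label{transversal}
For $y\in\tilde Z$ and $t\in\mathbb R$ we have $\fh_y\cap(\ft+\fK^t)=\fl+(\fh_y\cap\fK^t)$.
\end{lemma}
\begin{proof}
Let $A=B+C\in\fh_y$ with $B\in\ft$ and $C\in\fK^t$. As $\fl\subseteq\fh_y$, it suffices to show that $B\in\fl+\ft_t$. Suppose not, and let $c<t$ be maximal with $B\in\fl+\ft_c$. After subtracting an element of $\fl$ we may assume $B\in\ft_c$. Its class $a\in\ft_c/\ft_{c+}$ is not in $\fl_c/\fl_{c+}$. So $L(a)\not\subseteq L$ by \eqref{La}.

We have $A\in\tilde a+\fK^{c+}$. By Lemma \ref{conjugation}(i) there is $h\in\CK^+$ with $L(a)\subseteq H_{hy}$. Thus $L'=(T\cap H_{hy})^\circ$ strictly contains $L$. On the other hand $hy\in\tilde Z$ and $d\nu_{hy}(\fl')=0$, so $\psi\xi$ is trivial on $\fl'_0$. This contradicts \eqref{generic}.
\end{proof}

\subsection{The moment map}
Fix $y\in\tilde Z$. Let $\Lambda^t\subseteq(\fh_y/\fl)^*$ be the annihilator of $\fh_y\cap\fK^{(-t)+}$ with respect to $\psi$. So $\Lambda^{t+}$ is the annihilator of $\fh_y\cap\fK^{-t}$. As $\CK^+y\subseteq\tilde Z$, we have a map
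\[\Psi:\CK^+\to\Lambda^{0+},\qquad g\mapsto(\xi\circ\Ad(g))|_{\fh_y}-d\nu_y.\]
Note that $gy\in Z$ if and only if $\Psi(g)=0$.

\begin{lemma}\label{uniform}
The map $\Psi$ is a submersion. It sends the Haar probability measure of $\CK^+$ to that of $\Lambda^{0+}$.
\end{lemma}
\begin{proof}
The differential of $w\mapsto\Psi(e^wg)$ at $0$ is the map $\beta_g$ given by $\beta_g(w)(A)=\omega(w,{}^gA)$. By (c) and the tameness of $T$, the annihilator of $\fK^t$ for $\psi\circ\omega$ is $\ft+\fK^{(-t)+}$. By Lemma \ref{transversal} for the point $gy$, the annihilator of $\beta_g(\fK^t)$ in $\fh_y$ is therefore $\fl+(\fh_y\cap\fK^{(-t)+})$. Hence $\beta_g(\fK^t)=\Lambda^t$ for every $t$, and $\Psi$ is a submersion.

Let $t>0$ and $\CK^t=\exp\fK^t$. By Lemma \ref{exp} and \eqref{bracket},
\[\Psi(e^wg)\equiv\Psi(g)+\beta_g(w)\mod\Lambda^{t+}\qquad(w\in\fK^t).\]
So $\Psi$ maps $\CK^tg$ into $\Psi(g)+\Lambda^t$. Moreover, it distributes the $\CK^{t+}$-cosets of the former evenly among the $\Lambda^{t+}$-cosets of the latter. By induction on the jumps, all cosets of $\Lambda^t$ in $\Lambda^{0+}$ have inverse images of the same measure, for every $t>0$.
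\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Choose any measures on $\fl$ and $\fh_y/\fl$, and the dual measure on $(\fh_y/\fl)^*$. Give $\ft/\fl$ the measure of \S\ref{subsec:quotient} and $\fg/\ft$ the self-dual measure. These determine measures on $\fh_y$ and $\fg$.

As $\Psi$ is a proper submersion, the volume of its fibers is locally constant. By Lemma \ref{uniform} every fiber has volume $\vol(\fK^+)/\vol(\Lambda^{0+})$. The map $g\mapsto gy$ makes $\Psi^{-1}(0)$ a torsor over $Z\cap\CK^+y$ under $\CK^+\cap H_y$. For an isotropic subspace $I\subseteq\fg/\ft$, the self-dual measure of $\fg/\ft$ is the product of a pair of dual measures on $I$ and $I^*$ with the self-dual measure of $I^\omega/I$. Taking $I=\fh_{gy}/\fl$, we see that the quotient measure on $Z\cap\CK^+y$ is the one defined in \S\ref{subsec:quotient}. Thus
\[\vol(Z\cap\CK^+y)=\frac{\vol(\fK^+)}{\vol(\Lambda^{0+})\vol(\fK^+\cap\fh_y)}.\]
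The images of $\fK^+$ and $\fK$ in $\fg/\ft$ are dual lattices of index $\Delta$, and $\ft_{0+}/\fl_{0+}$ has volume $|L_{p'}|/|T_{p'}|$. Hence
\[\vol(\fK^+)=\Delta^{-1/2}\frac{|L_{p'}|}{|T_{p'}|}\vol(\fl_{0+}),\qquad\vol(\Lambda^{0+})=\frac{\vol(\fl_0)}{\vol(\fK\cap\fh_y)}.\]
It follows that
\[\vol(Z\cap\CK^+y)=\frac{|L_{p'}|}{|\sfl|}\,\Delta^{-1/2}|T_{p'}|^{-1}\,[\fK\cap\fh_y:\fK^+\cap\fh_y].\]
Summing over $y\in\CK^+\backslash\tilde Z$ and comparing with \eqref{count} gives the statement.
\end{proof}

This completes the proof of Theorem \ref{formula}.

\section{Applications}\label{sec:app}

\subsection{Symmetric pairs}
We first show how the formula of \cite{Lu90} and \cite{LN26} arises. Let $T$ be unramified, $H=G^\theta$ for an involution $\theta$, and $\nu=0$. Let $\theta_y$ be the conjugate involution with fixed points $H_y$.

If $y\in Z_{s,L}$, then $\theta_y$ preserves $G_D$ and sends $\xi_L$ to $-\xi_L$. The centralizer of $\xi_L$ in $G_D$ is $T$. So $\theta_y(T)=T$, and $L=T^{\theta_y,\circ}$ by \eqref{stabilizer}. Conversely, these two conditions together with $\theta_y(s)=s$ imply $y\in Z_{s,L}$. Both eigenspaces of $\theta_y$ in $\fg_D/\ft$ are isotropic, so $M_{s,L}$ is finite.

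The roots trivial on $L$ are those with $\theta_y\alpha=-\alpha$, and they take the values $\pm1$ on $T^{\theta_y}$. Let $n_y$ be the number of their Galois orbits which contribute to $\fK/\fK^+$. Let $\epsilon_y$ be the character of $T_b^{\theta_y}$ obtained by multiplying one root from each of these orbits. Then $(-1)^{n(s,L)}=(-1)^{n_y}\epsilon_y(s)$. Summing over $s$ in the $2$-group $T_b^{\theta_y}/L_b$, we get
\[m(\Omega)=\sum_y(-1)^{n_y},\]
where $y$ ranges over the $T_b$-orbits in $\Omega$ with $\theta_y(T)=T$ and $\phi|_{T_b^{\theta_y}}=\epsilon_y$.

\subsection{Restrictions and tensor products}
Let $G'\subseteq G$ be reductive groups over $\CO$. Applying Theorem \ref{intro-main} to the diagonal subgroup $G'\subseteq G\times G'$ and the character $(\phi,\phi'^{-1})$ computes every branching multiplicity
\[\langle\CR_{T_r}^{G_r}(\phi),\CR_{T'_r}^{G'_r}(\phi')\rangle_{G'(\CO_r)}.\]
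The formula simplifies when the stabilizers are connected.

\begin{corollary}\label{connected}
In the setting of Theorem \ref{formula}, suppose that $T\cap H_y$ is connected for all $y\in\Omega$. Then only the terms with $s=1$ occur.

Suppose moreover that $L\in\CF$ is central in $G$ and contained in $H$, that $\phi|_{L_b}=1$, and that $\phi$ is non-trivial on $T_b\cap H_y$ whenever $T\cap H_y\neq L$. Then
\[(-1)^{n(G)}m(\Omega)=\vol(M_{1,L}).\]
In particular, $m(\Omega)\neq0$ if and only if $\xi_L|_{\fh_y}=d\nu_y$ for some $y\in\Omega$.
\end{corollary}
\begin{proof}
If $y\in Z_{s,L'}$, then $s\in T\cap H_y=L'$ by \eqref{stabilizer}. This gives both formulas. A non-empty $M_{1,L}$ has positive volume.
\end{proof}

For example, let $G=\GL_n^m$ and let $H$ be the diagonal subgroup. Each $T\cap H_y$ is the unit group of an algebra, so it is connected. Let $L\subseteq H$ be the scalars and write $\xi_L=(\xi_i)_i$. For any unramified tori $T_i$, and characters $\phi_i$ of any depths satisfying the hypothesis of the corollary, we obtain
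\[\Big|\Big\langle\bigotimes_i\CR_{T_{i,r}}^{\GL_{n,r}}(\phi_i),1\Big\rangle\Big|=\vol\Big(\Big\{(\eta_i)\in\prod_i\GL_n(\CO)\xi_i;\ \sum_i\eta_i=0\Big\}\Big/\GL_n(\CO)\Big).\]
Suppose that $\varpi^r\xi_L$ is integral and reduces to a generic tuple of regular semisimple classes in the sense of \cite{HLV11}. Then the quotient is the set of $\CO$-points of a smooth quiver variety $\mathcal Q$, of dimension $2d$ say. Its symplectic form is $\varpi^{-r}$ times a unimodular one. The volume is therefore
\[q^{(r+1)d}\cdot q^{-2d}|\mathcal Q(\BF_q)|=q^{(r-1)d}|\mathcal Q(\BF_q)|.\]
For $r=0$ and split tori this is the formula of \cite{HLV11}.

The other flats are needed as soon as $\phi$ is singular. Take $n=2$, $m=4$, $r=0$, split tori and $\phi=1$. Then $|\mathcal Q(\BF_q)|=q^2+4q$, so the scalars contribute $q+4$. Eight larger flats contribute $1$ each. The total $q+12$ is indeed the number of $\GL_2(\BF_q)$-orbits on $\mathbb P^1(\BF_q)^4$.

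\subsection{Supercuspidal representations}
Suppose that $G(k)$ has compact center. Let $(T,\vartheta)$ be a tame elliptic regular pair, and let $\pi$ be the regular supercuspidal representation attached to it in \cite[\S3.7]{Kal19}. Then $T(k)=T_b$ and (T1) holds. Let $(\phi_i)_{i\geq-1}$ be a Howe factorization of $\vartheta$. By construction, $\pi$ is compactly induced from the representation $\sigma^0\kappa\otimes R(\phi_{-1})$ of $\CK$, where $\kappa$ is Yu's extension of $\eta$. For this extension $\chi=\varepsilon\prod_{i\geq0}\phi_i$, with $\varepsilon$ as in the proof of Lemma \ref{Weil}. So $\pi$ is compactly induced from $(-1)^{n(G)}\rho_\phi$, where $\phi=\vartheta\varepsilon$. Compare \cite{IN26}.

\begin{corollary}
Let $H\subseteq G$ be any closed $k$-subgroup, and assume (P1)--(P3) and (T2). Form $M_{s,L}$ with $G(k)/H(k)$ in place of $\Omega$. If all the $M_{s,L}$ are compact, then
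\[\dim\Hom_{H(k)}(\pi,\psi\circ\nu)=\sum_{L,s}(-1)^{n(G)+n(s,L)}\phi(s)\vol(M_{s,L})<\infty,\]
with $L$ and $s$ as in Theorem \ref{formula}.

If the hypotheses of Corollary \ref{connected} hold for all $y\in G(k)/H(k)$, then no compactness assumption is needed. The dimension equals $\vol(M_{1,L})$. It is non-zero if and only if $M_{1,L}$ is non-empty, and finite if and only if $M_{1,L}$ is compact.
\end{corollary}
\begin{proof}
By Mackey's formula, the dimension is the sum of the non-negative integers $(-1)^{n(G)}m(\CK y)$ over all $\CK$-orbits in $G(k)/H(k)$. Apply Theorem \ref{formula} to each orbit. In the first case only finitely many orbits meet the sets $Z_{s,L}$. In the second case an orbit contributes a positive integer exactly when it meets the closed set $Z_{1,L}$.
\end{proof}

\end{document}
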